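\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\theoremstyle{remark}
\newtheorem{rmk}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\rr}{\mathbb{R}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ddt}{\frac{\mathrm{d}}{\mathrm{d}t}}
\newcommand{\eps}{\varepsilon}
\newcommand{\step}[2]{\medskip\noindent\underline{Step \##1} --- #2.}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\diver}{div}

\begin{document}

\title[A two-particle proof of global regularity]{A two-particle proof of global regularity\\ for flocking hydrodynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{92D25, 35Q35, 76N10}
\keywords{Euler alignment, flocking, critical thresholds, particle paths.}

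\begin{abstract}
He and Tadmor proved that two-dimensional Cucker--Smale hydrodynamics remains regular for all time under explicit bounds on the divergence, the spectral gap and the variation of the initial velocity. We give a short proof of their theorem, with the same hypotheses and constants, which follows only the distance between two particles. One linear differential inequality keeps this distance above a fixed fraction of its initial value. There is no spectral dynamics, no vorticity estimate and no appeal to a local existence theory for the Eulerian system. The conservative system is solved in the whole plane, and the velocity equation in a neighborhood of the flock. An example shows that the velocity equation cannot in general be imposed throughout the vacuum. The argument also covers higher dimensions and the Motsch--Tadmor model.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
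\tableofcontents

\section{Alignment hydrodynamics}
We are concerned with a crowd of density $\rho(x,t)$ whose velocity $\bu(x,t)$ relaxes toward the velocities around it,
\begin{equation}\label{eq:EA}
\left\{\begin{aligned}
&\rho_t+\nabla\cdot(\rho\bu)=0,\\
&\bu_t+\bu\cdot\nabla\bu=\int\psi(x,y,t)\big(\bu(y,t)-\bu(x,t)\big)\rho(y,t)\dd y,
\end{aligned}\right.
\end{equation}
where $x\in\rr^n$ and $t\in\rr_+=[0,\infty)$. The data are a velocity $\bu_0\in W^{1,\infty}(\rr^n)$ and a density $\rho_0\in L^1_+(\rr^n)$ with mass $m_0>0$ and compact support $K$. The kernel is built from a non-negative, non-increasing, Lipschitz influence function $\phi$ with $\phi(0)=1$. The agent-based models of Cucker--Smale (CS) \cite{CS2007} and Motsch--Tadmor (MT) \cite{MT2011} lead to
\[
\psi=\phi(|x-y|)\quad\text{(CS)},\qquad\qquad \psi=\frac{\phi(|x-y|)}{(\phi*\rho)(x,t)}\quad\text{(MT)}.
\]
The MT system is unchanged when $\rho$ is multiplied by a constant, so in that case we normalize $m_0=1$. Both models arise in conservative form, in which the second equation reads
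\begin{equation}\label{eq:cons}
(\rho\bu)_t+\nabla\cdot(\rho\bu\otimes\bu)=\rho\int\psi(x,y,t)\big(\bu(y,t)-\bu(x,t)\big)\rho(y,t)\dd y.
\end{equation}
Our aim is a simple proof of the global regularity theorem of He and Tadmor \cite[Theorem 2.1]{HT2017}, stated as Theorem \ref{thm:CS} below. We write $|\cdot|_p$ for the $L^p$ norm.

\subsection{Particle paths exist and flock}
As in \cite{HKK2015,CCT2026}, we begin with the particles. Fix a set of labels $\Omega\supset K$. The position $X(a,t)$ and velocity $\bv(a,t)$ of the particle $a\in\Omega$ obey
\begin{equation}\label{eq:L}
\dot X(a)=\bv(a),\qquad \dot\bv(a)=\int\psi_{ac}\big(\bv(c)-\bv(a)\big)\rho_0(c)\dd c,\qquad (X,\bv)|_{t=0}=(a,\bu_0(a)).
\end{equation}
Here $\psi_{ac}=\phi(|X(a)-X(c)|)$ for CS. For MT this is divided by its integral against $\rho_0(c)\dd c$. The paths issued from $K$ do not depend on the choice of $\Omega$. Put
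\[
D(t):=\sup_{a\in\Omega,\,c\in K}|X(a,t)-X(c,t)|,\qquad V(t):=\sup_{a\in\Omega,\,c\in K}|\bv(a,t)-\bv(c,t)|,
\]
with initial values $D_0,V_0$. For bounded $\Omega$, the usual flocking condition is
\begin{equation}\label{eq:tail}
V_0<m_0\int_{D_0}^\infty\phi(s)\dd s.
\end{equation}
It determines the constants $D_\infty$, $\phi_\infty$ and $\kappa$ through
\[
m_0\int_{D_0}^{D_\infty}\phi(s)\dd s=V_0,\qquad \phi_\infty:=\phi(D_\infty)>0,\qquad \kappa:=m_0\phi_\infty.
\]
Unless another set is named, these quantities refer to $\Omega=K$. They are then the ones used in \cite{HT2017}.

\begin{thm}[Flocking of particle paths]\label{thm:flock}
Let $\Omega\supset K$ be bounded and satisfy \eqref{eq:tail}. Then \eqref{eq:L} has a unique global solution, and
\begin{equation}\label{eq:flock}
D(t)\le D_\infty,\qquad V(t)\le V_0e^{-\kappa t}.
\end{equation}
If $\inf\phi>0$, the same holds for $\Omega=\rr^n$, with $D\equiv D_\infty=\infty$ and $\phi_\infty=\phi(\infty):=\inf\phi$.
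\end{thm}

This is well known \cite{TT2014,CCT2026}. We include a proof, based on the contraction argument of \cite{MT2014} and the functional of Ha and Liu \cite{HL2009}.

\begin{proof}
Regard \eqref{eq:L} as an ODE for the bounded continuous functions $X-a$ and $\bv$ on $\Omega$. Picard's theorem gives a unique solution, which continues as long as $\bv$ stays bounded and $\phi(D)$ stays away from zero. In both models $\psi_{ac}\ge\phi(D)$ and $\int\psi_{ac}\rho_0\dd c\le m_0$. For small $\tau>0$ write
\[
\bv(a)+\tau\dot\bv(a)=\tau\phi(D)\!\int\!\bv\rho_0\dd c+\Big[\tau\!\int\!\big(\psi_{ac}-\phi(D)\big)\bv(c)\rho_0\dd c+\Big(1-\tau\!\int\!\psi_{ac}\rho_0\dd c\Big)\bv(a)\Big].
\]
The first term is independent of $a$. The bracket is $1-\tau m_0\phi(D)$ times an average of $\bv$ over $K\cup\{a\}$. Hence $V(t+\tau)\le(1-\tau m_0\phi(D))V(t)+o(\tau)$, so that $\dot V\le-m_0\phi(D)V$ a.e. For bounded $\Omega$ we also have $\dot D\le V$. Thus $V+m_0\int_{D_0}^D\phi$ does not increase, and $D\le D_\infty$. In either case $\dot V\le-\kappa V$. These bounds, together with $|\dot\bv|\le m_0V$, make the solution global.
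\end{proof}

\subsection{Critical thresholds}
The paths of Theorem \ref{thm:flock} may cross, and then they do not define a velocity field. Conditions on the data which prevent this are known as critical thresholds \cite{ELT2001}. For \eqref{eq:EA} they were first obtained by Tadmor and Tan \cite{TT2014}, and the sharp one-dimensional CS threshold was found in \cite{CCTT2016}.

In two dimensions, He and Tadmor \cite{HT2017} split the matrix Riccati equation for $\nabla\bu$ into coupled equations for the divergence, the spectral gap and the vorticity, and find an invariant region. Tadmor \cite{Ta2021,Ta2025} later treated all dimensions by following the least eigenvalue of the symmetric part of $\nabla\bu$. This is the simplest earlier argument that we know. His theorem, as recorded in \cite[\S1]{CT2026}, requires the bound \eqref{eq:V0} below with $8$ in place of $4$, so it does not contain that of \cite{HT2017}. Both arguments are a priori estimates on the gradient of a local solution. On the Lagrangian side, Leslie \cite{Le2020} studied the distance between particle paths in one dimension. Carrillo, Choi and Tadmor \cite{CCT2026} construct Eulerian solutions from \eqref{eq:L}, with a sharp threshold in one dimension and under a large-coupling condition in higher dimensions.

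We take the Lagrangian setting from the last two works. From \cite{Ta2021,Ta2025} we take the idea that only the least eigenvalue, shifted by $\phi*\rho$, matters. What we add is the two-particle identity \eqref{eq:key} and the linear inequality \eqref{eq:E} drawn from it. They replace the evolution equation for $\nabla\bu$, the dynamics of its eigenvalues, the invariant region and the vorticity bound. Since they concern paths which already exist for all time, they also replace the local existence and continuation theory.

\subsection{Vacuum and the notion of solution}\label{sec:vac}
By a \emph{global strong solution} we mean a pair
\[
\rho\in C(\rr_+;L^1(\rr^n)),\qquad \bu\in W^{1,\infty}(\rr^n\times[0,T])\quad\text{for all }T,
\]
which takes the initial data and satisfies the mass equation on all of $\rr^n$, and satisfies the velocity equation in \eqref{eq:EA} a.e.\ in a neighborhood of $\supp\rho$. In particular, \eqref{eq:cons} holds on all of $\rr^n$. The particle paths of such a solution solve \eqref{eq:L}, so $\rho$ and $\rho\bu$ are unique.

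In \cite{HT2017} the velocity equation is written on the whole plane. The proof there uses two bounds, which at $t=0$ read
\begin{equation}\label{eq:two}
(\phi*\rho_0)(x)\ge\kappa,\qquad \max_{y\in K}|\bu_0(x)-\bu_0(y)|\le V_0.
\end{equation}
They hold for $x\in K$, but need not hold in the vacuum. When they hold for all $x$, we too obtain the velocity equation on the whole plane. Without an additional assumption of this kind that conclusion is false, as we now show.

\smallskip\noindent\emph{Example.} Let $n=2$, let $\phi>0$ tend to zero at infinity, and let $\rho_0$ be arbitrary. Take $\chi\in C_c^\infty(B_1)$ equal to $x_1x_2$ near the origin, and set
\[
\bu_0(x)=\delta\ell\,(-\partial_2\chi,\partial_1\chi)\Big(\frac{x-x_*}{\ell}\Big),
\]
where $B_\ell(x_*)$ is a ball disjoint from $K$ on which $\phi*\rho_0\le\delta/2$. Then $V_0=0$ and $\diver\bu_0=0$, and $|\nabla\bu_0|_\infty\le C\delta$ with $C$ independent of the ball. So the hypotheses \eqref{eq:V0}--\eqref{eq:gap} below hold for small $\delta$. Suppose that the velocity equation held everywhere. The flock would be at rest, and all paths would solve $\ddot X=-(\phi*\rho_0)(X)\dot X$. The particle at $x_*$ does not move. For small $s>0$, the particle at $x_*+(s,0)$ heads straight for it with initial speed $\delta s$, and loses at most $\delta/2$ of speed per unit length. The two collide by time $2/\delta$, which is impossible in a Lipschitz velocity field. The finite horizon convention of \cite[\S1.3]{HT2017} does not remove the example, since the ball can be placed just inside the horizon.

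\section{Cucker--Smale hydrodynamics}
\subsection{Global regularity}
The one-dimensional case shows what to look for. There the threshold $u_0'+\phi*\rho_0\ge0$ comes from the conservation law $e_t+(ue)_x=0$ for $e=u_x+\phi*\rho$ \cite{CCTT2016}. Integrate it between two particles at distance $r(t)$, as in \cite{Le2020}. The result is
\[
\ddt(\dot r+Hr)=0,\qquad H:=\text{the mean of $\phi*\rho$ between the two particles},
\]
so the particles cannot meet if $\dot r+Hr$ is initially non-negative. We shall see that in the plane the same quantity is almost non-decreasing.

\begin{thm}[The critical threshold of He and Tadmor]\label{thm:CS}
Consider the CS model in $\rr^2$, with compactly supported $\rho_0\in L^1_+$ and $\bu_0\in W^{1,\infty}$ satisfying \eqref{eq:tail} and
\begin{equation}\label{eq:V0}
V_0\le\frac{m_0\phi_\infty^2}{4|\phi'|_\infty}.
\end{equation}
Let $\mu_1\le\mu_2$ be the eigenvalues of the symmetric part of $\nabla\bu_0$, and assume that a.e.\ in $\rr^2$
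\begin{align}
\diver\bu_0&\ge-\phi*\rho_0,\label{eq:div}\\
\mu_2-\mu_1&\le\tfrac12m_0\phi_\infty.\label{eq:gap}
\end{align}
Then there is a global strong solution. It flocks according to \eqref{eq:flock}, and
\[
|\nabla\bu(\cdot,t)|_\infty\le C,\qquad |\rho(\cdot,t)|_\infty\le C|\rho_0|_\infty,
\]
with $C$ independent of $t$. Moreover:
\begin{itemize}
\item[(a)] if $\rho_0$ and $\nabla\bu_0$ are uniformly continuous, then $\bu$ is $C^1$ and
\[
(\rho,\bu)\in C(\rr_+;L^1\cap L^\infty(\rr^2))\times C(\rr_+;W^{1,\infty}(\rr^2));
\]
\item[(b)] if \eqref{eq:two} holds for all $x\in\rr^2$, then the velocity equation holds on the whole plane.
\end{itemize}
\end{thm}

\begin{rmk}[on the hypotheses]
These are the hypotheses of \cite[Theorem 2.1]{HT2017}. Condition \eqref{eq:tail} is the one under which $D_\infty$ is defined there, and it implies the further bound $V_0\le m_0|\phi|_1$ listed in that theorem. The size of the initial vorticity does not enter.
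\end{rmk}

\begin{rmk}[on continuity in time]
For arbitrary bounded $\rho_0$ and Lipschitz $\bu_0$, the uniform bounds show that $\rho$ and $\nabla\bu$ are weak-$*$ continuous in time with values in $L^\infty$. For such data, this is the sense in which the solution class of \cite{HT2017} has to be read. Indeed, a translating indicator function is a solution, and it is not norm continuous in $L^\infty$.
\end{rmk}

\begin{proof}[Proof of Theorem \ref{thm:CS}]
We show that the flow $a\mapsto X(a,t)$ is bi-Lipschitz, uniformly in time. The main estimate is in Steps \#2 and \#3.

\step{1}{what the threshold provides}
Condition \eqref{eq:V0} says that $m_0|\phi'|_\infty V_0\le\kappa^2/4$. Since $2\mu_1=\diver\bu_0-(\mu_2-\mu_1)$, conditions \eqref{eq:div} and \eqref{eq:gap} give
\[
\mu_1+\phi*\rho_0\ge\tfrac12\phi*\rho_0-\tfrac14\kappa.
\]
The right side is continuous, and it is at least $\kappa/4$ on the convex hull of $K$. The constants $V_0$ and $\kappa$ change arbitrarily little when $K$ is replaced by a thin open neighborhood $\Omega$. We can therefore fix such an $\Omega$ which, with its own constants, satisfies \eqref{eq:tail} and
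\begin{equation}\label{eq:hyp}
m_0|\phi'|_\infty V_0\le\tfrac3{10}\kappa^2,\qquad\qquad \mu_1+\phi*\rho_0\ge\tfrac15\kappa\quad\text{a.e.\ in }\conv\Omega.
\end{equation}
In case (b) we take $\Omega=\rr^2$ instead. Letting $|x|\to\infty$ in \eqref{eq:two} gives $\inf\phi=\phi_\infty$, so this $\Omega$ has the same $V_0$ and $\kappa$ as $K$, and \eqref{eq:hyp} holds again.

From now on the constants are those of $\Omega$, and $(X,\bv)$ is the solution given by Theorem \ref{thm:flock}.

\step{2}{an almost conserved vector}
Fix distinct $a,b\in\Omega$ and let $z(t):=X(a,t)-X(b,t)$. For $c\in K$ and $0\le\theta\le1$ put
\[
\xi:=\theta X(a,t)+(1-\theta)X(b,t)-X(c,t),\qquad k:=\phi(|\xi|),\qquad H(t):=\iint k,
\]
where $\iint$ denotes integration against $\dd\theta\,\rho_0(c)\dd c$. By \eqref{eq:flock} and convexity, $|\xi|\le D_\infty$ and $|\xi_t|\le V_0e^{-\kappa t}$. In particular $\kappa\le H\le m_0$.

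The accelerations of $a$ and $b$ are the values of $-\int k\xi_t\,\rho_0\dd c$ at $\theta=1$ and $\theta=0$. Also $\xi_\theta=z$. Hence
\begin{equation}\label{eq:acc}
\ddot z=-\iint(k\xi_t)_\theta,\qquad Hz=\iint k\xi_\theta.
\end{equation}
Let $g$ be the gradient of $\phi(|\cdot|)$ at $\xi$, so that $k_t=g\cdot\xi_t$ and $k_\theta=g\cdot z$.\footnote{Lipschitz continuity of $\phi$ suffices. The function $k$ is Lipschitz in $(\theta,t)$. Where it is differentiable, $|\mathrm{d}k|\le|\phi'|_\infty|\mathrm{d}\xi|$ in every direction, so $\mathrm{d}k=g\cdot\mathrm{d}\xi$ for some $g$ with $|g|\le|\phi'|_\infty$. The function $H$ is Lipschitz, and differential relations are understood for a.e.\ $t$.} Add the time derivative of the second identity to the first. The terms $k\xi_{\theta t}$ cancel, leaving
\begin{equation}\label{eq:key}
\ddt(\dot z+Hz)=\iint\big[(g\cdot\xi_t)z-(g\cdot z)\xi_t\big]=\iint\det(\xi_t,z)\,g^\perp,\qquad g^\perp:=(-g_2,g_1).
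\end{equation}
The right side is at most $m_0|\phi'|_\infty V_0e^{-\kappa t}|z|$ in length. By \eqref{eq:hyp},
\begin{equation}\label{eq:p}
\Big|\ddt(\dot z+Hz)\Big|\le\eps|z|,\qquad \eps(t):=\tfrac3{10}\kappa^2e^{-\kappa t}.
\end{equation}

\step{3}{particles stay apart}
Let $r:=|z|$ and $\hat z:=z/r$, on the maximal interval $[0,T)$ where $r>0$. We have $\dot r=\hat z\cdot\dot z$ and $\ddot r=\hat z\cdot\ddot z+(|\dot z|^2-\dot r^2)/r\ge\hat z\cdot\ddot z$. Thus \eqref{eq:p} gives
\[
\ddt(\dot r+Hr)\ge-\eps r.
\]
To absorb the loss, set
\[
E:=\dot r+(H-\beta)r,\qquad \beta(t):=\tfrac16\kappa e^{-\kappa t}.
\]
Since $\dot\beta=-\kappa\beta$ and $H-\beta\ge\frac56\kappa$,
\begin{equation}\label{eq:E}
\dot E+\beta E\ge\big[\beta(H-\beta)-\dot\beta-\eps\big]r\ge\big(\tfrac{11}{36}-\tfrac3{10}\big)\kappa^2e^{-\kappa t}r\ge0.
\end{equation}
At $t=0$, integrating the second bound in \eqref{eq:hyp} along the segment $[b,a]$ gives $\dot r+Hr\ge\frac15\kappa|a-b|$. (This holds for a.e.\ pair by Fubini's theorem, and then for every pair by continuity.) So $E(0)\ge\frac1{30}\kappa|a-b|$, and \eqref{eq:E} yields
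\[
\dot r+m_0r\ge E\ge e^{-1/6}E(0)\ge\tfrac1{36}\kappa|a-b|.
\]
It follows that $r$ never falls below $\kappa|a-b|/(36m_0)$. Hence $T=\infty$ and
\begin{equation}\label{eq:lower}
|X(a,t)-X(b,t)|\ge\frac{\phi_\infty}{36}\,|a-b|\qquad\text{for all }a,b\in\Omega,\ t\ge0.
\end{equation}

The upper bound also comes from \eqref{eq:p}. With $p:=\dot z+Hz$ we have $|\dot p|\le\eps r$ and $\dot r\le|p|-\kappa r$. Therefore $N:=\max\{|p|,\kappa r\}$ satisfies $\dot N\le(\eps/\kappa)N$, and $N\le e^{3/10}(|\nabla\bu_0|_\infty+m_0)|a-b|$. Consequently
\begin{equation}\label{eq:upper}
|X(a,t)-X(b,t)|+|\bv(a,t)-\bv(b,t)|\le C|a-b|.
\end{equation}

\step{4}{back to Eulerian variables}
What remains is a change of variables. By \eqref{eq:lower}, the map $(a,t)\mapsto(X(a,t),t)$ is injective. By invariance of domain its image $U$ is open in $\rr^2\times\rr_+$ (put $X=a$ for $t<0$). Since $\bv$ and $\dot\bv$ are bounded, \eqref{eq:lower} and \eqref{eq:upper} show that the label $A(x,t)$ and the velocity $\bv(A(x,t),t)$ are Lipschitz on $U$. Choose $\zeta\in C_c^\infty(\Omega)$ equal to $1$ near $K$, and define on $U$
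\[
\bu:=\zeta(A)\,\bv(A,t)+\big(1-\zeta(A)\big)\bu_0(x),\qquad \rho:=\frac{\rho_0(A)}{J(A,t)},\qquad J:=|\det\nabla_aX|\ge\Big(\frac{\phi_\infty}{36}\Big)^2.
\]
Outside $U$ set $\bu:=\bu_0$ and $\rho:=0$. In case (b) the set $X(\rr^2,t)$ is open and, by \eqref{eq:lower}, closed. Then $U=\rr^2\times\rr_+$, and we take $\zeta\equiv1$.

The field $\bu$ is bounded and Lipschitz on $\rr^2\times\rr_+$, and $|\rho|_\infty\le C|\rho_0|_\infty$. The density is the push-forward of $\rho_0$ by $X$, so it solves the mass equation. Where $\zeta(A)=1$, equation \eqref{eq:L} is the velocity equation written along particle paths. The flocking bounds, with the original constants, are Theorem \ref{thm:flock} for $\Omega=K$.

Finally we check continuity in time. By \eqref{eq:upper}, the map $t\mapsto\nabla_aX$ is Lipschitz into $L^\infty$, so $t\mapsto\rho_0/J$ is continuous into $L^1$. Composition with $A(\cdot,t)$ is uniformly bounded on $L^1$, and it is strongly continuous in $t$, as one sees on the dense subspace $C_c(\Omega)$. Hence $\rho\in C(\rr_+;L^1)$. It follows that the coefficients of the ODE
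\[
\ddot X=\big(\phi*(\rho\bu)\big)(X,t)-(\phi*\rho)(X,t)\,\dot X,
\]
and their $x$-gradients, are bounded and uniformly continuous on bounded time intervals. In case (a), differentiable dependence on initial data shows that $X$ and $\bv$ are $C^1$, with $a$-gradients uniformly continuous on bounded time intervals. By \eqref{eq:lower} and the formulas above, $\bu$ is $C^1$, and $\nabla\bu$ and $\rho$ are uniformly continuous on bounded time intervals. This proves (a).
\end{proof}

\begin{rmk}[on vorticity]
Rotation enters the lower bound only through the centrifugal term $(|\dot z|^2-\dot r^2)/r$. It pushes the two particles apart, so we could discard it. This is the two-particle form of the observation in \cite{HT2017} that rotation favors regularity.
\end{rmk}

\begin{rmk}[on higher dimensions]
Steps \#2--\#4 use only \eqref{eq:hyp}, and they work in $\rr^n$ with $\mu_1$ the least eigenvalue. The first integrand in \eqref{eq:key} is unchanged when $g$ is projected on a plane containing $z$ and $\xi_t$, so its length is still at most $|g||z||\xi_t|$. Thus \eqref{eq:hyp} implies global regularity in every dimension, with $|\rho|_\infty\le(36/\phi_\infty)^n|\rho_0|_\infty$.
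\end{rmk}

\subsection{Fast alignment}
The same identities give the convergence to a traveling profile outlined in \cite[\S2.2]{HT2017}. By \eqref{eq:acc}, $\ddot z+H\dot z=-\iint k_\theta\xi_t$. Together with \eqref{eq:upper}, this gives
\begin{equation}\label{eq:fast}
\ddt|\dot z|\le-H|\dot z|+Ce^{-\kappa t}|a-b|.
\end{equation}
So the Lipschitz constant of $\bv(\cdot,t)$ on $\Omega$ decays exponentially. Since $|\dot\bv|\le m_0V$, the velocities converge exponentially to a common limit $\bu_\infty$. Therefore $X(\cdot,t)-t\bu_\infty$ converges in the Lipschitz norm to a map $X_\infty$, which inherits \eqref{eq:lower}. As in Step \#4, it follows that $\rho(\cdot+t\bu_\infty,t)$ converges in $L^1$ to the push-forward of $\rho_0$ by $X_\infty$.

On the flock itself we obtain the rate $e^{-\kappa t}$, with the constant $\kappa$ of $K$. Let $a,b\in K$, so that \eqref{eq:fast} holds with that constant. If $\phi_\infty=1$, then $k_\theta=0$ and the last term is absent. If $\phi_\infty<1$, then \eqref{eq:upper} gives $k\ge\frac12(1+\phi_\infty)$ whenever $\theta$ and $|c-b|$ are below a fixed $\delta>0$. The mass of $B_\delta(b)$ is bounded below for $b\in K$, so $H-\kappa$ is bounded below by a positive constant. In both cases $|\dot z|\lesssim e^{-\kappa t}|a-b|$. By \eqref{eq:lower}, $|\nabla\bu(\cdot,t)|\lesssim e^{-\kappa t}$ a.e.\ on $\supp\rho(\cdot,t)$.

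\section{Motsch--Tadmor hydrodynamics: global regularity}
In the MT model the damping rate is constant, and the argument applies with $H\equiv1$. Recall that $m_0=1$, so $\kappa=\phi_\infty$.

\begin{thm}[Critical threshold for the MT model]\label{thm:MT}
Consider the MT model in $\rr^2$, with compactly supported $\rho_0\in L^1_+$ of unit mass and $\bu_0\in W^{1,\infty}$ satisfying \eqref{eq:tail}. Assume that $|\phi'|_\infty V_0\le\frac18\phi_\infty$ and that, a.e.\ in $\rr^2$,
\[
\diver\bu_0\ge-1,\qquad \mu_2-\mu_1\le\tfrac12.
\]
Then all the conclusions of Theorem \ref{thm:CS} hold.
\end{thm}

\begin{rmk}[on the velocity variation]
For unit mass, \cite[Theorem 3.1]{HT2017} assumes the same threshold together with $|\phi'|_\infty V_0\le\phi_\infty^2/(4+8\phi_\infty)$. The right side is at most $\phi_\infty/12$, so that result is contained in Theorem \ref{thm:MT}.
\end{rmk}

\begin{proof}
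The threshold gives $\mu_1+1\ge\frac14$. Choose $\Omega$ as in Step \#1, now so that $|\phi'|_\infty V_0\le\frac5{36}\phi_\infty$. With the notation of Step \#2, introduce the mean velocity along the segment,
\[
\mathbf w(\theta,t):=\frac{\int k\,\bv(c)\rho_0\dd c}{\int k\rho_0\dd c},\qquad\text{so that}\qquad
\mathbf w_\theta=\frac{\int k_\theta\,(\bv(c)-\mathbf w)\rho_0\dd c}{\int k\rho_0\dd c}.
\]
Equation \eqref{eq:L} gives $\ddot z+\dot z=\mathbf w(1,t)-\mathbf w(0,t)$. Since $|\bv(c)-\mathbf w|\le V$ and $k\ge\phi_\infty$, we get \eqref{eq:p} with $H\equiv1$ and $\eps=\frac5{36}e^{-\kappa t}$.

Repeat Step \#3 with $\beta=\frac16e^{-\kappa t}$. Now $\beta(1-\beta)\ge\eps$ and $\dot\beta\le0$, so again $\dot E+\beta E\ge0$. Initially $E\ge\frac1{12}|a-b|$. Since $\dot r+r\ge E$, we conclude that
\[
|X(a,t)-X(b,t)|\ge\tfrac1{12}e^{-1/(6\kappa)}|a-b|.
\]
The function $N=\max\{|p|,r\}$ satisfies $\dot N\le\eps N$, which gives \eqref{eq:upper}. Step \#4 applies as before. The right side of its ODE is now divided by $\phi*\rho$, which is at least $\phi_\infty$ along the paths.
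\end{proof}

\end{document}
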